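# Derived decompositions of arbitrary abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xi gave a sufficient condition for two subcategories to form a derived decomposition of an abelian category. They proved it necessary when there are enough projectives and injectives. We prove that it is necessary and sufficient in every abelian category, and we reduce its Ext-vanishing hypothesis to degrees at most 2. This answers their question whether a bounded derived decomposition is always an unbounded one. We also show that every complete Ext-orthogonal pair gives a semiorthogonal decomposition of the unbounded derived category, and we treat decompositions with any number of factors. The underlying result is that, for any abelian category $\mathcal A$, every semiorthogonal decomposition of $D^b(\mathcal A)$ of finite amplitude extends uniquely to one of $D(\mathcal A)$ of finite amplitude. Examples show that our numerical bounds are optimal.

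## 1. Introduction

Throughout, $\mathcal A$ is an abelian category and $\star\in\{b,+,-,\varnothing\}$. Subcategories are full and closed under isomorphisms. A subcategory of $\mathcal A$ is *wide* if it contains $0$ and is closed under kernels, cokernels and extensions. We write $D^\star_{\mathcal X}(\mathcal A)$ for the subcategory of $D^\star(\mathcal A)$ of complexes with all cohomology objects in $\mathcal X$.

A *semiorthogonal decomposition* (SOD) of a triangulated category is a sequence $(\mathscr T_1,\dots,\mathscr T_m)$ of triangulated subcategories which generate it as a triangulated category and satisfy $\operatorname{Hom}(\mathscr T_i,\mathscr T_j)=0$ for $i<j$.

### 1.1. Known results

Chen and Xi [CX] call a pair $(\mathcal X,\mathcal Y)$ of subcategories a *$D^\star$-decomposition* of $\mathcal A$ if:

- **(D1)** $\mathcal X$ and $\mathcal Y$ are abelian subcategories, and $D^\star(\mathcal X)\to D^\star(\mathcal A)$ and $D^\star(\mathcal Y)\to D^\star(\mathcal A)$ are fully faithful.
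- **(D2)** $\operatorname{Ext}^n_{\mathcal A}(\mathcal X,\mathcal Y)=0$ for all $n$.
- **(D3)** Every $M\in D^\star(\mathcal A)$ lies in a triangle $U\to M\to V\to U[1]$ with $U\in D^\star(\mathcal X)$ and $V\in D^\star(\mathcal Y)$.

Consider the following conditions.

- **(a$_r$)** $\operatorname{Ext}^n_{\mathcal A}(\mathcal X,\mathcal Y)=0$ for $0\le n\le r$. We write **(a)** for vanishing in all degrees.
- **(b)** Every $M\in\mathcal A$ lies in an exact sequence
$$0\to Y_M\to X_M\to M\to Y^M\to X^M\to 0$$
with $X_M,X^M\in\mathcal X$ and $Y_M,Y^M\in\mathcal Y$.
- **(c)** Every object embeds in an object $I$ with $X^I=0$.
- **(d)** Every object is a quotient of an object $P$ with $Y_P=0$.

The pairs satisfying (a) and (b) are the *complete Ext-orthogonal pairs* of Krause and Šťovíček [KS].

The main theorem of [CX] says that (a)–(d) imply that $(\mathcal X,\mathcal Y)$ is a $D^\star$-decomposition, and that the converse holds if $\mathcal A$ has enough projectives and injectives. For general $\mathcal A$, [CX, §3.3] leaves open whether a $D^b$-decomposition is a $D$-decomposition. The same section shows that a $D^\star$-decomposition gives an SOD, assuming that $\mathcal A$ has exact products and coproducts.

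The other relevant results that I know also need additional hypotheses.

- A complete Ext-orthogonal pair gives an SOD of $D(\mathcal A)$ if $\mathcal A$ is hereditary with exact coproducts [KS, Proposition 2.7].
- Bergh and Schnürer [BS, Theorems 2.7 and 2.22] treat torsion pairs of abelian subcategories, which is the case $Y_M=X^M=0$. They work relative to a wide subcategory, a variant not considered here. Their unbounded theorem has hypotheses on homotopy limits and colimits.
- Positselski [Pos, Theorem 6.4 and Proposition 6.5] gives a criterion for $D^\star(\mathcal X)\simeq D^\star_{\mathcal X}(\mathcal A)$. It uses enough projectives and a left adjoint $\mathcal A\to\mathcal X$ of finite homological dimension.
- Kuznetsov [Ku] and Bondarko [Bo] extend SODs to larger categories for schemes and in compactly generated settings.

### 1.2. New results

None of the following theorems makes any assumption on $\mathcal A$.

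For a wide subcategory $\mathcal X$, let $\varphi^n_{\mathcal X}$ denote the family of natural maps
$$\operatorname{Ext}^n_{\mathcal X}(X,X')\to\operatorname{Ext}^n_{\mathcal A}(X,X'),\qquad X,X'\in\mathcal X.$$
Conditions (a$_2$) and (b) force $\mathcal X$ and $\mathcal Y$ to be wide (Lemma 6.1).

**Theorem A.** *Let $\mathcal X,\mathcal Y$ be subcategories of $\mathcal A$.*

*(1) The following are equivalent:*

- *(i) $(\mathcal X,\mathcal Y)$ is a $D^\star$-decomposition of $\mathcal A$.*
- *(ii) Conditions (a$_2$), (b), (c) and (d) hold.*
- *(iii) Conditions (a$_3$) and (b) hold, and $\varphi^2_{\mathcal X}$ and $\varphi^2_{\mathcal Y}$ are surjective.*

*In particular, (i) does not depend on $\star$. When it holds, the essential images of $D^\star(\mathcal X)$ and $D^\star(\mathcal Y)$ are $D^\star_{\mathcal X}(\mathcal A)$ and $D^\star_{\mathcal Y}(\mathcal A)$, and they form an SOD.*

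*(2) The pair $(D^\star_{\mathcal X}(\mathcal A),D^\star_{\mathcal Y}(\mathcal A))$ is an SOD of $D^\star(\mathcal A)$ if and only if (a$_3$) and (b) hold, if and only if $(\mathcal X,\mathcal Y)$ is a complete Ext-orthogonal pair.*

Thus (c) and (d) are not needed to obtain an SOD. They only identify its components with $D^\star(\mathcal X)$ and $D^\star(\mathcal Y)$.

A triangle endofunctor $F$ of $D^\star(\mathcal A)$ has *amplitude in $[\alpha,\beta]$* if it sends objects of $D^{\ge0}$ into $D^{\ge\alpha}$ and objects of $D^{\le0}$ into $D^{\le\beta}$. For $\star=b$ this just means $F(\mathcal A)\subseteq D^{[\alpha,\beta]}$. An SOD has *finite amplitude* if its projection functors have amplitude in some finite interval.

**Theorem B.** *Let $\mathcal X_1,\dots,\mathcal X_m$ be wide subcategories of $\mathcal A$. Consider the conditions*

- ***(O)*** *$\operatorname{Ext}^n_{\mathcal A}(\mathcal X_i,\mathcal X_j)=0$ for all $n$ and all $i<j$;*
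- ***(G)*** *$\mathcal X_1,\dots,\mathcal X_m$ generate $D^b(\mathcal A)$ as a triangulated category.*

*(1) The categories $D^\star_{\mathcal X_k}(\mathcal A)$ form an SOD of $D^\star(\mathcal A)$ if and only if (O) and (G) hold. The $k$-th projection then has amplitude in $[1-k,m-k]$.*

*(2) Assume (O) and (G), and fix $k$. Then $D^\star(\mathcal X_k)\to D^\star_{\mathcal X_k}(\mathcal A)$ is an equivalence if and only if $\varphi^n_{\mathcal X_k}$ is surjective for $2\le n\le m$.*

*(3) The functors $D^\star(\mathcal X_k)\to D^\star(\mathcal A)$ are fully faithful with essential images forming an SOD if and only if (O) and (G) hold and $\varphi^n_{\mathcal X_k}$ is surjective for all $k$ and $2\le n\le m$.*

Both theorems rest on the following extension theorem.

**Theorem C.** *(1) Intersection with $D^b(\mathcal A)$ is a bijection from the SODs of $D^\star(\mathcal A)$ of finite amplitude to the SODs of $D^b(\mathcal A)$ of finite amplitude.*

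*Let $(\mathscr T^\star_1,\dots,\mathscr T^\star_m)$ correspond to $(\mathscr T_1,\dots,\mathscr T_m)$. Suppose that $\mathscr T_k=D^b_{\mathcal X}(\mathcal A)$ for some $k$ and some wide subcategory $\mathcal X$. Then:*

*(2) $\mathscr T_k^\star=D^\star_{\mathcal X}(\mathcal A)$.*

*(3) If $D^b(\mathcal X)\to D^b(\mathcal A)$ is fully faithful, then $D^\star(\mathcal X)\to\mathscr T_k^\star$ is an equivalence.*

Finite amplitude is automatic in the setting of Theorem B. It is also automatic for a length category with finitely many simple objects, where it can be checked on the simples. In general it cannot be omitted (Example 7.4).

## 2. Conventions

We work in a universe in which $\mathcal A$ is small. We regard $D^\star(\mathcal A)$ as a subcategory of $D(\mathcal A)$. Canonical truncations are denoted by $\tau$, and $\tau_{[\alpha,\beta]}=\tau_{\ge\alpha}\tau_{\le\beta}$.

We identify $\operatorname{Hom}(A,B[n])$ with Yoneda Ext for $A,B\in\mathcal A$. In particular, for $0<r<n$, every morphism $A\to B[n]$ factors through $M[r]$ for some $M\in\mathcal A$.

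For classes of objects, $\mathscr E*\mathscr F$ consists of the $M$ that lie in a triangle $E\to M\to F\to E[1]$ with $E\in\mathscr E$ and $F\in\mathscr F$. This operation is associative [BBD, 1.3.10]. A triangle whose third map is zero splits, so
$$\operatorname{Hom}(\mathscr F,\mathscr E[1])=0\quad\Longrightarrow\quad\mathscr E*\mathscr F\subseteq\mathscr F*\mathscr E.\tag{2.1}$$

We use the following standard facts about an SOD $(\mathscr T_1,\dots,\mathscr T_m)$ of $\mathscr D$; see [Ku]. There are triangle functors $P_k:\mathscr D\to\mathscr T_k$, the projections, with $M\in P_1M*\dots*P_mM$ for all $M$. The functor $P_k$ is isomorphic to the identity on $\mathscr T_k$ and vanishes on the other components. For $m=2$ we write $\Gamma=P_1$ and $L=P_2$.

An SOD of length $m$ is the same as a chain of SODs $(\mathscr U_k,\mathscr V_k)$ with $0=\mathscr U_0\subseteq\dots\subseteq\mathscr U_m=\mathscr D$. The correspondence is
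$$\mathscr U_k=\mathscr T_1*\dots*\mathscr T_k,\quad \mathscr V_k=\mathscr T_{k+1}*\dots*\mathscr T_m,\quad \mathscr T_k=\mathscr U_k\cap\mathscr V_{k-1},\quad P_k=L_{k-1}\Gamma_k.$$
Hence an SOD of $D^\star(\mathcal A)$ has finite amplitude if and only if every $(\mathscr U_k,\mathscr V_k)$ does.

## 3. Extending semiorthogonal decompositions

Let $d\ge0$. We say that a cohomological functor on $D^\star(\mathcal A)$ has *width $d$* if it vanishes on objects of $D^{>d}$ and of $D^{<-d}$.

**Lemma 3.1.** *Let $h$ be a cohomological functor of width $d$ on $D^\star(\mathcal A)$.*

*(1) If $[\alpha,\beta]\supseteq[-d,d]$, then $h(M)\cong h(\tau_{[\alpha,\beta]}M)$ naturally in $M$.*

*(2) If $\star=b$, then $h\circ\tau_{[-d,d]}$ is a cohomological functor of width $d$ on $D(\mathcal A)$ which extends $h$.*

*Proof.* (1) The truncation triangles show that $h$ inverts both arrows in $M\leftarrow\tau_{\le\beta}M\to\tau_{[\alpha,\beta]}M$.

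(2) Only exactness needs proof. Every triangle is isomorphic to one coming from a short exact sequence of complexes. Replace all terms outside degrees $[-d-1,d+1]$ by zero. This gives a short exact sequence of bounded complexes with the same image under $\tau_{[-d,d]}$. Now apply (1). ∎

In particular, if $F$ has amplitude in $[-d,d]$, then $H^0F$ has width $d$, and
$$H^nF(M)\cong H^nF(\tau_{[n-d,n+d]}M).\tag{3.1}$$

The next proof cuts an unbounded complex into short pieces, using only direct sums that are finite in each degree. Canonaco, Neeman and Stellari [CNS, §2] use a related construction to study enhancements.

**Proposition 3.2.** *Let $(\mathscr U,\mathscr V)$ be an SOD of $D^b(\mathcal A)$ whose projections $\Gamma,L$ have amplitude in $[-d,d]$. Then it is the restriction of an SOD of $D^\star(\mathcal A)$ whose projections have amplitude in $[-d,d]$.*

*Proof.* **Step 1: the two subcategories.** Let $\gamma,\lambda:D(\mathcal A)\to\mathcal A$ be the extensions of $H^0\Gamma$ and $H^0L$ given by Lemma 3.1. Put
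$$\widehat{\mathscr U}=\{M:\lambda(M[n])=0\text{ for all }n\},\qquad \widehat{\mathscr V}=\{M:\gamma(M[n])=0\text{ for all }n\}.$$
These are triangulated subcategories of $D(\mathcal A)$. Their intersections with $D^b(\mathcal A)$ are $\mathscr U$ and $\mathscr V$.

For $M\in D(\mathcal A)$, take the decomposition triangle of the bounded complex $\tau_{[-d-1,d+1]}M$. By Lemma 3.1(1), its cohomology sequence gives an exact sequence
$$\lambda(M[-1])\to\gamma(M)\to H^0(M)\to\lambda(M)\to\gamma(M[1]).\tag{3.2}$$
Hence $\widehat{\mathscr U}\cap\widehat{\mathscr V}=0$.

**Step 2: banded sums.** Call a family of complexes $(K_n)_{n\in\mathbb Z}$ *banded* if there is a constant $c$ such that the terms of $K_n$ vanish outside degrees $[n-c,n+c]$. Then the termwise sum $\bigoplus K_n$ exists, because it is finite in each degree.

If all $K_n$ lie in $\mathscr U$, then $\bigoplus K_n\in\widehat{\mathscr U}$. To see this, fix $j$. The sum splits into a finite subsum, a complex in degrees $<j-d$, and a complex in degrees $>j+d$. The functor $\lambda(-[j])$ kills all three. The same argument applies to $\mathscr V$ and $\widehat{\mathscr V}$.

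**Step 3: approximations.** Call a chain map $K'\to K$ of bounded complexes an *approximation* if $K'\in\mathscr U$ and its cone lies in $\mathscr V$. We claim that a complex $K$ with terms in degrees $[\alpha,\beta]$ has an approximation with terms in degrees $[\alpha-d,\beta+d]$.

Represent $\Gamma K\to K$ by a chain map $K''\to K$ with $K''$ quasi-isomorphic to $\Gamma K$. The cohomology of $K''$ lies in degrees $[\alpha-d,\beta+d]$. Restrict the map to the subcomplex $\tau_{\le\beta+d}K''$. Since $K$ vanishes below degree $\alpha-d$, the restriction factors through the quotient complex $K'=\tau_{[\alpha-d,\beta+d]}K''$. This proves the claim.

So every banded family has a banded family of approximations.

**Step 4: $D(\mathcal A)=\widehat{\mathscr U}*\widehat{\mathscr V}$.** Let $M$ be a complex, with cycles $Z^n\subseteq M^n$. Consider the subcomplexes
$$B_n=Z^n[-n],\qquad C_n=(M^{n-1}\to Z^n)\quad\text{in degrees }n-1,n.$$
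Both families are banded, and $B_n$ is contained in both $C_n$ and $C_{n+1}$. Let $f_n:B_n\to C_n\oplus C_{n+1}$ have as components the first inclusion and minus the second. We obtain a sequence of complexes
$$0\to B=\bigoplus B_n\xrightarrow{\ f\ }C=\bigoplus C_n\to M\to0.$$
In degree $n$ it is $0\to Z^n\to Z^n\oplus M^n\to M^n\to0$, which is exact. Thus $M\cong\operatorname{Cone}(f)$ in $D(\mathcal A)$.

Choose a banded family of approximations $v_n:C'_n\to C_n$, and put $w_n=v_n\oplus v_{n+1}$. Form the homotopy pullbacks
$$E_n=\operatorname{Cone}\big((f_n,-w_n):B_n\oplus C'_n\oplus C'_{n+1}\to C_n\oplus C_{n+1}\big)[-1].$$
This family is banded. The projection $E_n\to B_n$ is a termwise split epimorphism with kernel $\operatorname{Cone}(-w_n)[-1]\in\mathscr V$.

Choose a banded family of approximations $B'_n\to E_n$. Composing with the two projections of $E_n$ gives chain maps
$$u_n:B'_n\to B_n,\qquad f'_n:B'_n\to C'_n\oplus C'_{n+1}.$$
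By the octahedral axiom, $\operatorname{Cone}(u_n)\in\mathscr V$. By the definition of $E_n$, the maps $f_nu_n$ and $w_nf'_n$ are homotopic.

Now take termwise sums of these complexes, maps and homotopies. We obtain a square
$$\begin{array}{ccc}B'&\xrightarrow{\ f'\ }&C'\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle v}\\ B&\xrightarrow{\ f\ }&C\end{array}$$
which commutes up to homotopy. By Step 2, $B'$ and $C'$ lie in $\widehat{\mathscr U}$. Also by Step 2, $\operatorname{Cone}(u)=\bigoplus\operatorname{Cone}(u_n)$ and $\operatorname{Cone}(v)=\bigoplus\operatorname{Cone}(v_n)$ lie in $\widehat{\mathscr V}$.

The $3\times3$ lemma [BBD, 1.1.11] gives an object $V$ and triangles
$$\operatorname{Cone}(f')\to M\to V\to,\qquad\operatorname{Cone}(u)\to\operatorname{Cone}(v)\to V\to.$$
Here $\operatorname{Cone}(f')\in\widehat{\mathscr U}$, and the second triangle shows that $V\in\widehat{\mathscr V}$.

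**Step 5: orthogonality.** Let $\psi:U\to V$ be a morphism with $U\in\widehat{\mathscr U}$ and $V\in\widehat{\mathscr V}$, and let $N$ be its cone. By Step 4 there is a triangle $U'\to N\to V'\to$ with $U'\in\widehat{\mathscr U}$ and $V'\in\widehat{\mathscr V}$.

The cone of the composite $U'\to N\to U[1]$ lies in $\widehat{\mathscr U}$. By the octahedral axiom it also lies in $V'*V[1]\subseteq\widehat{\mathscr V}$. By Step 1 it is zero, so the composite is invertible. Therefore $N\to U[1]$ is a split epimorphism, and $\psi=0$.

Thus $(\widehat{\mathscr U},\widehat{\mathscr V})$ is an SOD of $D(\mathcal A)$.

**Step 6: amplitude.** Let $U\to M\to V\to$ be a decomposition triangle. By (3.2), and since $\gamma$ and $\lambda$ are cohomological,
$$H^nU\cong\gamma(U[n])\cong\gamma(M[n]),\qquad H^nV\cong\lambda(V[n])\cong\lambda(M[n]).$$
As $\gamma$ and $\lambda$ have width $d$, both projections have amplitude in $[-d,d]$. In particular, they preserve $D^\star(\mathcal A)$, so the SOD restricts to it. ∎

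**Proof of Theorem C(1) and (2).** Take an SOD of $D^b(\mathcal A)$ of finite amplitude. Extend each associated pair $(\mathscr U_k,\mathscr V_k)$ to $(\mathscr U^\star_k,\mathscr V^\star_k)$ by Proposition 3.2. The functor $L^\star_k\Gamma^\star_{k-1}$ has finite amplitude and vanishes on $D^b(\mathcal A)$, so it vanishes by (3.1). Hence $\mathscr U^\star_{k-1}\subseteq\mathscr U^\star_k$. Likewise $\Gamma^\star_0=0$ and $L^\star_m=0$. This chain defines an SOD of $D^\star(\mathcal A)$ of finite amplitude which restricts to the given one.

Conversely, take any SOD of $D^\star(\mathcal A)$ of finite amplitude. Its projections $P^\star_j$ preserve $D^b(\mathcal A)$, so it restricts to an SOD of $D^b(\mathcal A)$, with projections $P_j$. For all sufficiently large $d$, (3.1) gives
$$H^nP^\star_j(M)\cong H^nP_j(\tau_{[n-d,n+d]}M).\tag{3.3}$$
An object $M$ lies in $\mathscr T^\star_k$ if and only if $P^\star_jM=0$ for all $j\ne k$. So the restriction determines the SOD. This proves (1).

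Formula (3.3) has two further consequences:

- **(T1)** If $P_j$ kills every bounded truncation $\tau_{[\alpha,\beta]}M$, then $P^\star_jM=0$.
- **(T2)** Every cohomology object of an object of $\mathscr T^\star_k$ is a cohomology object of an object of $\mathscr T_k$.

If $\mathscr T_k=D^b_{\mathcal X}(\mathcal A)$, then (T1) gives $D^\star_{\mathcal X}(\mathcal A)\subseteq\mathscr T^\star_k$, and (T2) gives the reverse inclusion. This proves (2). ∎

## 4. Proof of Theorem C(3)

We express full faithfulness as semiorthogonality over an auxiliary abelian category, and then apply Section 3 to that category.

Let $\iota:\mathcal X\to\mathcal A$ be the inclusion. Let $\mathcal C$ be the category of arrows $X\to A$ in $\mathcal A$ with $X\in\mathcal X$. It is abelian, with componentwise kernels and cokernels. Define exact functors by
$$p(X\to A)=X,\qquad q(X\to A)=A,$$
$$sX=(X\to0),\qquad gX=(X\xrightarrow{1}X),\qquad tA=(0\to A).$$
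There are adjunctions $g\dashv p\dashv s$ and $t\dashv q$. Since all these functors are exact, the adjunctions pass termwise to the derived categories, where we keep the same names. The units $\mathrm{id}\to pg$ and $\mathrm{id}\to qt$ and the counit $ps\to\mathrm{id}$ are identities. So $g,t,s$ are fully faithful on the derived categories.

For $X\in D^\star(\mathcal X)$ there is a triangle
$$t\iota X\to gX\to sX\to t\iota X[1].\tag{4.1}$$
Apply $\operatorname{Hom}(-,gX')$. Under the adjunctions, the map $\operatorname{Hom}(gX,gX')\to\operatorname{Hom}(t\iota X,gX')$ becomes the natural map $\operatorname{Hom}(X,X')\to\operatorname{Hom}(\iota X,\iota X')$. The long exact sequence therefore shows that
$$\iota\text{ is fully faithful on }D^\star(\mathcal X)\iff\operatorname{Hom}\big(sD^\star(\mathcal X),gD^\star(\mathcal X)\big)=0.\tag{4.2}$$

Now assume that $\iota$ is fully faithful on $D^b(\mathcal X)$. Its essential image is triangulated and contains $\mathcal X$, so it equals $\mathscr T_k=D^b_{\mathcal X}(\mathcal A)$. Group the given SOD as $(\mathscr U,\mathscr T_k,\mathscr V)$, and choose $d$ such that its three projections have amplitude in $[-d,d]$.

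**Claim.** *The essential images*
$$(\mathscr S_1,\mathscr S_2,\mathscr S_3,\mathscr S_4)=\big(t\mathscr U,\ sD^b(\mathcal X),\ gD^b(\mathcal X),\ t\mathscr V\big)$$
*form an SOD of $D^b(\mathcal C)$ of finite amplitude.*

We first check semiorthogonality.

- $\operatorname{Hom}(\mathscr S_1,\mathscr S_j)=0$ for $j>1$, because $t\dashv q$ and $q$ maps $\mathscr S_2,\mathscr S_3,\mathscr S_4$ into $0,\mathscr T_k,\mathscr V$ respectively.
- $\operatorname{Hom}(\mathscr S_2,\mathscr S_3)=0$ by (4.2).
- $\operatorname{Hom}(\mathscr S_3,\mathscr S_4)=0$, because $g\dashv p$ and $pt=0$.
- $\operatorname{Hom}(\mathscr S_2,\mathscr S_4)=0$ by (4.1), the previous item, and $\operatorname{Hom}(\mathscr T_k,\mathscr V)=0$.

Next, an object $(X\to A)$ of $\mathcal C$ lies in $tA*sX$. We have $A\in U*\iota W*V$, where $U\in\mathscr U$, $W\in D^b(\mathcal X)$ and $V\in\mathscr V$ have cohomology in degrees $[-d,d]$. By (4.1),
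$$(X\to A)\in tU*sW[-1]*gW*tV*sX.$$
So the $\mathscr S_j$ generate $D^b(\mathcal C)$. Each projection sends each of these five objects to itself or to zero, so it has amplitude in $[-d,d+1]$. This proves the claim.

Let $(\mathscr S^\star_j)$ be the extension to $D^\star(\mathcal C)$. Exact functors commute with truncation, so (T1) gives $sD^\star(\mathcal X)\subseteq\mathscr S^\star_2$ and $gD^\star(\mathcal X)\subseteq\mathscr S^\star_3$. By (4.2), $\iota$ is fully faithful on $D^\star(\mathcal X)$.

Finally, let $M\in\mathscr T_k^\star=D^\star_{\mathcal X}(\mathcal A)$. Its bounded truncations lie in $\iota D^b(\mathcal X)$. By (4.1), those of $tM$ lie in $\mathscr S_2*\mathscr S_3$. By (T1), there is a triangle $S\to tM\to G\to$ with $S\in\mathscr S^\star_2$ and $G\in\mathscr S^\star_3$.

By (T2), the cohomology objects of $S$ have the form $(X\to0)$, and those of $G$ are invertible arrows. Hence $qS=0$, and the structure map $\iota pG\to qG$ is a quasi-isomorphism. Therefore $M=qtM\cong qG\cong\iota(pG)$, with $pG\in D^\star(\mathcal X)$. ∎

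## 5. Proof of Theorem B

The first lemma uses the idea of gluing t-structures; see [BBD] and [Pol, §3.1]. For two components, bounds of this kind appear in [KLP].

**Lemma 5.1.** *Let $(\mathscr T_1,\dots,\mathscr T_m)$ be an SOD of $D^\star(\mathcal A)$ whose components are closed under canonical truncations. Then $P_k$ has amplitude in $[1-k,m-k]$.*

*Proof.* Put $\mathscr E_k=\mathscr T_k\cap D^{\le m-k}$ and $\mathscr F_k=\mathscr T_k\cap D^{>m-k}$. Then $\mathscr T_k=\mathscr E_k*\mathscr F_k$. For $i<j$ we have $\mathscr F_i[1]\subseteq D^{\ge m-i}\subseteq D^{>m-j}$, so $\operatorname{Hom}(\mathscr E_j,\mathscr F_i[1])=0$. Repeated use of (2.1) gives
$$D^\star(\mathcal A)=\mathscr E*\mathscr F,\qquad\text{where }\mathscr E=\mathscr E_1*\dots*\mathscr E_m,\quad\mathscr F=\mathscr F_1*\dots*\mathscr F_m.$$
Note that $\mathscr E\subseteq D^{\le m-1}$, $\mathscr F\subseteq D^{\ge1}$, $P_k\mathscr E\subseteq\mathscr E_k$ and $P_k\mathscr F\subseteq\mathscr F_k$.

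Take a triangle $E\to M\to F\to$ with $E\in\mathscr E$ and $F\in\mathscr F$. If $M\in D^{\le0}$, then $M\to F$ is zero. So $M$ is a summand of $E$, and $P_kM\in D^{\le m-k}$.

If $M\in D^{\ge m}$, then $E\to M$ is zero. So $M$ is a summand of $F$, and $P_kM\in D^{\ge m-k+1}$. Shifting by $m$ gives the lower bound. ∎

**Proof of (1).** Assume (O) and (G). The triangulated category $D^b_{\mathcal X_k}(\mathcal A)$ is generated by $\mathcal X_k$, so these categories form an SOD of $D^b(\mathcal A)$. It has finite amplitude by Lemma 5.1. Theorem C(1) and (2) give the required SOD of $D^\star(\mathcal A)$, and Lemma 5.1 bounds its amplitude.

Conversely, suppose that the $D^\star_{\mathcal X_k}(\mathcal A)$ form an SOD. Then (O) is clear. For bounded $M$, Lemma 5.1 gives $P_kM\in D^b_{\mathcal X_k}(\mathcal A)$, and (G) follows.

**Proof of (2).** Necessity is clear. For sufficiency, write $\mathcal X=\mathcal X_k$ and $\varphi^n=\varphi^n_{\mathcal X}$. Since $\mathcal X$ is wide, $\varphi^0$ and $\varphi^1$ are bijective. We use an effaceability argument as in [BBD, 3.1.16].

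Call $W\in D^b(\mathcal A)$ *effaceable* if every morphism $X\to W$ with $X\in\mathcal X$ becomes zero after composition with some epimorphism $X''\to X$ in $\mathcal X$. Effaceable objects are closed under extensions. Indeed, given a triangle $W'\to W\to W''\to$, first kill the composite to $W''$, then lift to $W'$ and kill the lift.

Every Yoneda class of positive degree in $\mathcal X$ is killed by an epimorphism in $\mathcal X$. So, by hypothesis, $X'[n]$ is effaceable for $X'\in\mathcal X$ and $1\le n\le m$. Hence every object of $D^b_{\mathcal X}(\mathcal A)\cap D^{[-m,-1]}$ is effaceable.

Now let $n>m$, and let $\xi:X\to X'[n]$ with $X,X'\in\mathcal X$. Put $r=m-k+1$, so that $0<r<n$. Then $\xi$ factors through $M[r]$ for some $M\in\mathcal A$. Applying $P_k$ shows that $\xi$ factors through $(P_kM)[r]$. By (1), this object has cohomology in $\mathcal X$, in degrees
$$[1-k-r,\ m-k-r]=[-m,-1].$$
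Thus $X'[n]$ is effaceable for every $n\ge1$.

We now show by induction that $\varphi^n$ is bijective. Assume that $\varphi^{n-1}$ is. Let $\xi\in\operatorname{Ext}^n_{\mathcal A}(X,X')$. By effaceability, there is an exact sequence $0\to K\to X''\to X\to0$ in $\mathcal X$ such that $\xi$ is the boundary $\delta\zeta$ of some $\zeta\in\operatorname{Ext}^{n-1}_{\mathcal A}(K,X')$. Since $\zeta$ comes from $\mathcal X$, so does $\xi$.

For injectivity, write $\xi\in\ker\varphi^n$ in the same way as $\delta\zeta$, now with $\zeta\in\operatorname{Ext}^{n-1}_{\mathcal X}(K,X')$. Then $\varphi^{n-1}\zeta$ comes from $\operatorname{Ext}^{n-1}_{\mathcal A}(X'',X')$. So $\zeta$ comes from $\operatorname{Ext}^{n-1}_{\mathcal X}(X'',X')$, and $\xi=0$.

Since $\mathcal X$ generates $D^b(\mathcal X)$, the five lemma shows that $D^b(\mathcal X)\to D^b(\mathcal A)$ is fully faithful. Theorem C(3) completes the proof.

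**Proof of (3).** Sufficiency follows from (1) and (2). For necessity, (O) and the surjectivity conditions are clear. The essential images are closed under truncation. So Lemma 5.1 gives $P_kM\in D^b_{\mathcal X_k}(\mathcal A)$ for bounded $M$, and (G) follows. ∎

## 6. Proof of Theorem A

Passing to $\mathcal A^{\mathrm{op}}$ and exchanging $\mathcal X$ with $\mathcal Y$ preserves (a$_r$) and (b), and exchanges (c) with (d). This is what "dually" means below. Part (1) of the next lemma follows the argument of [CX, §2.3].

**Lemma 6.1.** *Assume (a$_2$) and (b).*

*(1) $\mathcal X$ and $\mathcal Y$ are wide.*

*(2) If $X^I=0$ and $N$ is a quotient of $I$, then $X^N=0$. In particular, the condition $X^I=0$ does not depend on the sequence chosen in (b).*

*(3) If $X^N=0$ and $X\in\mathcal X$, then every morphism $X\to N[1]$ factors through $X_N[1]$.*

*Proof.* (1) Suppose $\operatorname{Hom}(M,\mathcal Y)=0=\operatorname{Ext}^1(M,\mathcal Y)$. Then $M\to Y^M$ is zero, and $0\to Y_M\to X_M\to M\to0$ is split exact. As $\operatorname{Hom}(X_M,Y_M)=0$, we get $Y_M=0$ and $M\in\mathcal X$. Thus
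$$\mathcal X=\{M:\operatorname{Hom}(M,\mathcal Y)=0=\operatorname{Ext}^1(M,\mathcal Y)\}.$$
So $\mathcal X$ contains $0$ and is closed under extensions. Since $\operatorname{Ext}^2(\mathcal X,\mathcal Y)=0$, it is also closed under kernels of epimorphisms.

Let $f:X\to X'$ be a morphism in $\mathcal X$, with image $J$ and cokernel $Q$. Neither $J$ nor $Q$ has a nonzero map to an object of $\mathcal Y$. The sequence $0\to J\to X'\to Q\to0$ then gives $\operatorname{Ext}^1(Q,\mathcal Y)=0$. Hence $Q\in\mathcal X$. It follows that $J\in\mathcal X$, and then that $\ker f\in\mathcal X$. Dually, $\mathcal Y$ is wide.

(2) Here $Y^I$ is the cokernel of $X_I\to I$, so the composite $I\to N\to Y^N$ factors through $Y^I$. Therefore $X^N\cong\operatorname{coker}(Y^I\to Y^N)$. This object lies in $\mathcal X\cap\mathcal Y=0$.

(3) Let $J$ be the image of $X_N\to N$. The maps
$$\operatorname{Ext}^1(X,X_N)\to\operatorname{Ext}^1(X,J)\to\operatorname{Ext}^1(X,N)$$
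are surjective, because $\operatorname{Ext}^2(X,Y_N)=0$ and $\operatorname{Ext}^1(X,Y^N)=0$. ∎

The next two lemmas propagate Ext-vanishing to higher degrees. For torsion pairs of abelian subcategories, such propagation is due to Brion and to Bergh and Schnürer; see [BS, §2.1].

**Lemma 6.2.** *Conditions (a$_2$), (b) and (c) imply (a$_3$) and the surjectivity of $\varphi^2_{\mathcal X}$.*

*Proof.* Let $\xi:X\to T[n]$ with $X\in\mathcal X$, $T\in\mathcal A$ and $n\ge2$. Write $\xi$ as
$$X\to N[1]\xrightarrow{\eta[1]}K[2]\to T[n],$$
where $\eta$ is the class of an exact sequence $0\to K\to E\to N\to0$ in $\mathcal A$. Embed $E$ in an object $I$ with $X^I=0$, and put $N'=I/K$. Then $\eta$ factors through the induced map $N\to N'$, so $\xi$ factors through $N'[1]$. By Lemma 6.1(2) and (3), $\xi$ factors through $X_{N'}[1]$.

For $T\in\mathcal Y$ and $n=3$, this gives $\xi=0$, since $\operatorname{Ext}^2(X_{N'},T)=0$. For $T\in\mathcal X$ and $n=2$, it expresses $\xi$ as a product of two $\operatorname{Ext}^1$-classes between objects of $\mathcal X$. Both come from $\mathcal X$, because $\mathcal X$ is closed under extensions. ∎

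**Lemma 6.3.** *Conditions (a$_3$) and (b) imply (a), and they imply that $\mathcal X$ and $\mathcal Y$ generate $D^b(\mathcal A)$.*

*Proof.* Let $M\in\mathcal A$. Breaking the sequence in (b) into three short exact sequences gives
$$M\in X_M*Y_M[1]*X^M[-1]*Y^M.$$
This proves generation. Since $\operatorname{Ext}^3(X^M,Y_M)=0$, we may exchange the two middle factors by (2.1); compare the proof of [KS, Proposition 2.7]. We obtain a triangle $U\to M\to V\to$ with
$$U\in X_M*X^M[-1],\qquad V\in Y_M[1]*Y^M.$$

Let $n\ge4$, and assume (a$_{n-1}$). For $X\in\mathcal X$ and $Y\in\mathcal Y$, any class in $\operatorname{Ext}^n(X,Y)$ is a composite $X[-2]\to M\to Y[n-2]$ with $M\in\mathcal A$. By (a$_3$), $\operatorname{Hom}(X[-2],V)=0$, so the first map factors through $U$. By (a$_{n-1}$), $\operatorname{Hom}(U,Y[n-2])=0$. Hence the class is zero, and (a) follows by induction. ∎

**Proof of Theorem A.** We begin with an observation from [KS] and [CX]. Let $M\in\mathcal A$, and let $U\to M\to V\to$ be a triangle with $U\in D_{\mathcal X}(\mathcal A)$ and $V\in D_{\mathcal Y}(\mathcal A)$. Its cohomology sequence is a sequence as in (b):
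$$0\to H^{-1}V\to H^0U\to M\to H^0V\to H^1U\to0.\tag{6.1}$$

*Part (2).* If $(D^\star_{\mathcal X}(\mathcal A),D^\star_{\mathcal Y}(\mathcal A))$ is an SOD, then (a) holds, and (6.1) gives (b). Conversely, assume (a$_3$) and (b). By Lemmas 6.1 and 6.3, $\mathcal X$ and $\mathcal Y$ are wide and satisfy (O) and (G). So the pair is complete Ext-orthogonal, and Theorem B(1) gives the SOD.

*Part (1), (i) ⇒ (iii).* Condition (D2) is (a). Condition (D3) gives (b) by (6.1). Condition (D1) makes $\varphi^2_{\mathcal X}$ and $\varphi^2_{\mathcal Y}$ bijective.

*(iii) ⇒ (i).* By Lemmas 6.1 and 6.3, Theorem B applies with $m=2$. It gives (i), together with the assertion about essential images.

*(ii) ⇒ (iii).* This is Lemma 6.2 and its dual.

*(iii) ⇒ (ii).* We prove (c); condition (d) follows dually. Let $M\in\mathcal A$. By Theorem B, $\Gamma M$ comes from $D^b(\mathcal X)$ and has cohomology in degrees $0$ and $1$. After truncation, it is a two-term complex $W^0\to W^1$ over $\mathcal X$. So there is a triangle
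$$W^1[-1]\to\Gamma M\to W^0\to W^1.$$
Let $I$ be the cone of the composite $W^1[-1]\to\Gamma M\to M$. The triangle $M\to I\to W^1\to$ shows that $I\in\mathcal A$ and that $M\to I$ is a monomorphism. The octahedral axiom gives a triangle
$$W^0\to I\to LM\to W^0[1].$$
By (6.1), $X^I=H^1(W^0)$. This is zero, since $W^0$ is concentrated in degree $0$. ∎

## 7. Sharpness

Fix a field. Let $\Lambda_n$ be the path algebra of $0\to1\to\dots\to n$ modulo all paths of length two. Its finite-dimensional indecomposable modules are the simples $S_0,\dots,S_n$ and the projective-injective modules $E_0,\dots,E_{n-1}$. There are nonsplit exact sequences
$$0\to S_{j+1}\to E_j\to S_j\to0.$$
The module $S_0$ is injective and $S_n$ is projective. The space $\operatorname{Ext}^r(S_i,S_j)$ is one-dimensional if $r=j-i\ge0$, and zero otherwise.

**Example 7.1: (a$_2$) cannot be replaced by (a$_1$) in Theorem A(1)(ii).** In $\operatorname{mod}\Lambda_2$ take
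$$\mathcal X=\operatorname{add}S_0,\qquad\mathcal Y=\operatorname{add}(E_0\oplus E_1\oplus S_2).$$
Then (a$_1$) holds. The only indecomposable outside $\mathcal X\cup\mathcal Y$ is $S_1$, and $0\to S_1\to E_0\to S_0\to0$ gives (b). Every indecomposable projective or injective module lies in $\mathcal X\cup\mathcal Y$, so (c) and (d) hold. However, $\operatorname{Ext}^2(S_0,S_2)\ne0$.

**Example 7.2: (a$_3$) cannot be replaced by (a$_2$) in Theorem A(1)(iii) or A(2).** In $\operatorname{mod}\Lambda_3$ take
$$\mathcal X=\operatorname{add}(S_0\oplus E_2),\qquad\mathcal Y=\operatorname{add}(E_0\oplus S_3).$$
Then (a$_2$) holds. The remaining indecomposables are $S_1$, $S_2$ and $E_1$. For these, (b) is given by
$$0\to S_1\to E_0\to S_0\to0,\qquad0\to S_3\to E_2\to S_2\to0,$$
$$0\to S_3\to E_2\to E_1\to E_0\to S_0\to0.$$
The objects of $\mathcal X$ are injective and those of $\mathcal Y$ are projective, so $\varphi^2_{\mathcal X}$ and $\varphi^2_{\mathcal Y}$ are surjective. However, $\operatorname{Ext}^3(S_0,S_3)\ne0$.

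**Example 7.3: the bounds in Theorem B are optimal for every $m\ge2$.** Take the cyclic quiver with vertex set $\mathbb Z/m$, modulo all paths of length two. Define $S_j$ and the projective modules $E_j$ as above. Put
$$\mathcal X_k=\operatorname{add}E_k\quad(1\le k<m),\qquad\mathcal X_m=\operatorname{add}S_0.$$
Each generator has only scalar endomorphisms and no self-extensions in degree one. So these subcategories are wide and semisimple.

Condition (O) holds because, for $i<j$, the simple $S_i$ is not a composition factor of any object of $\mathcal X_j$. Condition (G) holds because the sequences $0\to S_{j+1}\to E_j\to S_j\to0$ produce all simples from $S_0$ and $E_1,\dots,E_{m-1}$.

For $r\ge 0$, we have $\operatorname{Ext}^r(S_0,S_0)\ne0$ exactly when $m$ divides $r$. Thus $\varphi^r_{\mathcal X_m}$ is bijective for $r<m$ and is not surjective for $r=m$.

The same sequences give $P_kS_1\cong E_k[k-1]$ for $k<m$, and $P_mS_1\cong S_0[m-1]$. So the lower amplitude bounds are attained. The upper bounds are attained in the opposite category.

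For $m=2$, this is a complete Ext-orthogonal pair which is not a derived decomposition. Hence Theorem A(2) applies to strictly more pairs than Theorem A(1).

**Example 7.4: finite amplitude cannot be omitted in Theorem C.** Let $\mathcal A=\bigoplus_{n\ge1}\operatorname{mod}\Lambda_n$ be the category of finitely supported sequences of modules. Write $S_j^{(n)}$ for the simples in the $n$-th summand.

Each $S_0^{(n)}$ is exceptional, so it generates the first component of an SOD of $D^b(\operatorname{mod}\Lambda_n)$. The projection onto that component is $\operatorname{RHom}(S_0^{(n)},-)\otimes S_0^{(n)}$. Together these SODs give an SOD of $D^b(\mathcal A)$ with
$$\Gamma\big(S_n^{(n)}[n]\big)\cong S_0^{(n)}.$$

Let $M$ be the complex with zero differential which has $S_n^{(n)}$ in degree $-n$. Suppose that the SOD extended to $D^-(\mathcal A)$ or $D(\mathcal A)$, with first projection $\Gamma'$. Each $S_n^{(n)}[n]$ is a summand of $M$, so each $S_0^{(n)}$ would be a summand of $H^0\Gamma'M$. This is impossible, because objects of $\mathcal A$ have finite support.
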